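# A short proof that three favorite edges occur infinitely often

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Hu, Ma and Song proved that simple random walk on $\mathbb Z$ almost surely has exactly three favorite edges at infinitely many times. We give a short, self-contained proof. Beyond elementary coin tossing, it uses only the recurrence of the walk and the Hewitt–Savage zero–one law.

## 1. Introduction

Let $(S_n)_{n\ge0}$ be simple symmetric random walk on $\mathbb Z$ with $S_0=0$. *Edge $x$* joins the sites $x-1$ and $x$. Let $L(x,n)$ be the number of crossings of edge $x$, in either direction, during the first $n$ steps. The set of *favorite edges* at time $n$ is
$$\mathcal K(n)=\{x\in\mathbb Z: L(x,n)=\max_y L(y,n)\}.$$

**Theorem** (Hao, Hu, Ma and Song [4, Theorem 1.1]). *Almost surely, $\#\mathcal K(n)=3$ for infinitely many $n$.*

### Previous work

Tóth and Werner [9] proved that almost surely $\#\mathcal K(n)\le3$ for all large $n$, and Tóth [8] proved the same for favorite sites. Ding and Shen [3] showed that three favorite sites occur infinitely often. Their method was adapted to edges in [4], which to our knowledge contains the only previous proof of the theorem. That proof has three parts.

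1. A first moment bound uses the Ray–Knight representation, branching processes with immigration, several martingales and an overshoot estimate.
2. A second moment bound perturbs the local time profile, and treats overlapping and disjoint triples of edges separately, as in [3].
3. A zero–one law is deduced from the transience of the favorite edges. Transience in turn rests on a strong invariance principle and the Brownian estimates of Bass and Griffin [1].

### What is new

Our contribution is a proof that needs none of this machinery. Each of the three parts is replaced by one observation.

1. The probability that three consecutive positive edges are the favorites, with $2h$ crossings each, can be computed **exactly**. It suffices to use that exactly one edge is the first to be crossed $2h$ times (Lemma 2).
2. Correlations are controlled by a **deterministic** fact: at each level, at most three locations are candidates for such a tie (Lemma 3).
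3. The event in the theorem is **invariant under finite permutations of the excursions** from $0$. So its probability is $0$ or $1$, wherever the favorite edges may lie.

Several ingredients come from earlier work. Counting ties by the level of the maximum goes back to [8, 9]. The use of three consecutive favorites is from [3], and our events $A^h_x$ appear in [4, Section 4.2]. A bound of order $1/(k-h)$ for a later tie at a given location is used in [3] for overlapping triples; the point of Lemma 3 is that summing over *all* locations costs only a factor $3$. Building a walk from stacks of coins is standard (see [6]), and Lemma 1(a) is the elementary independence underlying Knight's theorem [7]. Applying the Hewitt–Savage law to excursions is a classical device for recurrent Markov chains (see [2]).

We use two results without proof.

* **Recurrence.** Almost surely, the walk crosses every edge infinitely often.
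* **The Hewitt–Savage law** [5]. An event that is determined by an i.i.d. sequence, and is invariant under every permutation of finitely many terms, has probability $0$ or $1$.

Null sets are ignored throughout. We write
$$u_j=4^{-j}\binom{2j}{j},\qquad j\ge0 .$$
A sum of $2j$ independent fair signs equals $0$ with probability $u_j$, and equals any given value with probability at most $u_j$. Stirling's formula gives $u_j^2\sim1/(\pi j)$, so $\sum_j u_j^2=\infty$.

## 2. A tie is an intersection of four independent events

Place at each site $x\in\mathbb Z$ a *stack* of coins $\omega_x(1),\omega_x(2),\dots$. All coins are independent and uniform on $\{-1,+1\}$. Start the walk at $0$, and let its $j$-th step out of site $x$ be $\omega_x(j)$. The walk follows a given $n$-step path exactly when $n$ specified coins take specified values. This has probability $2^{-n}$, so the construction gives simple random walk.

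Fix a level $h\ge1$. For $x\in\mathbb Z$, let $T_x$ be the time of the $2h$-th crossing of edge $x$. These times are finite and distinct. Let $W$ be the edge for which $T_x$ is smallest.

If $x\ge1$, the crossings of edge $x$ alternate in direction, starting to the right. So at time $T_x$ the walk has just stepped from $x$ to $x-1$ for the $h$-th time. For $x\ge1$ define
$$
\begin{aligned}
I_x&=\{T_x<T_y\text{ for all }y<x\}, &\qquad C_x&=\{L(x+1,T_x)=2h\},\\
O_x&=\{T_x<T_y\text{ for all }y>x\}, & A_x&=\big\{\mathcal K(T_x)=\{x,x+1,x+2\}\big\},
\end{aligned}
$$
where $y$ ranges over $\mathbb Z$. When the level matters, we show it as a superscript.

**Lemma 1.** *Let $x\ge1$.*

*(a) The event $I_x$ depends only on the stacks at sites $<x$. The event $O_x$ depends only on the stacks at sites $\ge x$, and $P(O_x)$ does not depend on $x$.*

*(b) $C_x=\{\omega_x(1)+\dots+\omega_x(2h)=0,\ \omega_x(2h)=-1\}$. In particular, $P(C_x)=u_h/2$.*

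*(c) $A_x=I_x\cap C_x\cap C_{x+1}\cap O_{x+2}$.*

*Proof.* (a) Keep only the steps of the walk along edges $y\le x$. They form a path that starts at $0$, reads the stacks at sites $<x$ in the usual way, and always steps from $x$ to $x-1$. This path is a function of the stacks at sites $<x$. It determines the relative order of the times $T_y$, $y\le x$, and hence determines $I_x$.

Now keep only the steps along edges $y\ge x$. They form a path that starts at $x-1$, always steps from $x-1$ to $x$, and reads the stacks at sites $\ge x$ in the usual way. This path determines $O_x$. Up to translation, it is built from those stacks by the same rule for every $x\ge1$.

(b) At time $T_x$ the walk is to the left of edge $x+1$, as it was at time $0$. So $L(x+1,T_x)$ is twice the number of steps made from $x$ to $x+1$. This number of steps is the number of $+1$'s before the $h$-th $-1$ in the stack at $x$. It equals $h$ exactly when the $h$-th $-1$ is in position $2h$, which is the stated event. The probability is $u_h/2$ by symmetry of the signs.

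(c) The event $A_x$ consists of four conditions:

1. $L(y,T_x)<2h$ for all $y<x$;
2. $L(x+1,T_x)=2h$;
3. $L(x+2,T_x)=2h$;
4. $L(y,T_x)<2h$ for all $y>x+2$.

The first two are $I_x$ and $C_x$. On $C_x$, the walk is at site $x$ at time $T_{x+1}<T_x$, and it does not cross edge $x+1$ again up to time $T_x$. Thus
$$\text{on } C_x,\qquad L(y,T_x)=L(y,T_{x+1})\quad\text{for all }y>x. \tag{1}$$
So on $C_x$ the third condition is equivalent to $C_{x+1}$. On $C_x\cap C_{x+1}$, apply (1) at $x$ and at $x+1$. The fourth condition becomes $L(y,T_{x+2})<2h$ for all $y>x+2$, which is $O_{x+2}$. $\square$

## 3. The probability of a tie

Let $A^h=\bigcup_{x\ge1}A^h_x$. This union is disjoint, because on $A_x$ the time $T_x$ is the third smallest of the times $T_y$, $y\in\mathbb Z$.

**Lemma 2.** *For every $h\ge1$, $\;P(A^h)=u_h^2/8$.*

*Proof.* The four events in Lemma 1(c) depend on disjoint sets of stacks, so they are independent. By Lemma 1(a),
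$$P(I_x)P(O_{x+2})=P(I_x)P(O_x)=P(I_x\cap O_x)=P(W=x).$$
Hence $P(A_x)=(u_h/2)^2\,P(W=x)$. The reflection $S\mapsto-S$ exchanges the edges $x$ and $1-x$, so $P(W\ge1)=1/2$. Summing over $x\ge1$ gives the result. $\square$

Let $\mathcal G_h$ be the $\sigma$-field generated by the first $2h$ coins of every stack.

**Lemma 3.** *We have $A^h\in\mathcal G_h$. Moreover, for all $k\ge h\ge1$ and all $F\in\mathcal G_h$,*
$$P(F\cap A^k)\le 3\,u_{k-h}^2\,P(F).$$

*Proof.* The event $A^h$ is a countable union of events of the form "the walk begins with the finite path $\gamma$", where $\gamma$ crosses each edge at most $2h$ times. Such a path crosses each edge at most $h$ times in each direction, so it leaves each site at most $2h$ times. Whether the walk follows $\gamma$ is therefore decided by the first $2h$ coins of the stacks. Hence $A^h\in\mathcal G_h$.

For $x\ge1$ put $B_x=I^k_x\cap O^k_{x+2}$. On $B_x$, the first edge $W^k$ to reach $2k$ crossings can be neither to the left of $x$ nor to the right of $x+2$. So $B_x$ can occur only if $x\in\{W^k-2,\,W^k-1,\,W^k\}$, and
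$$\sum_{x\ge1}\mathbf 1_{B_x}\le3. \tag{2}$$

Fix $x$, and condition on all coins except $\omega_x(j)$ and $\omega_{x+1}(j)$ with $j>2h$. This determines $F$. It also determines $B_x$, by Lemma 1(a). By Lemma 1(b), the event $C^k_x\cap C^k_{x+1}$ then requires each of the two independent sums
$$\sum_{j=2h+1}^{2k}\omega_x(j),\qquad \sum_{j=2h+1}^{2k}\omega_{x+1}(j)$$
to take a prescribed value. This has conditional probability at most $u_{k-h}^2$. Since $A^k_x=B_x\cap C^k_x\cap C^k_{x+1}$, we obtain
$$P(F\cap A^k_x)\le u_{k-h}^2\,P(F\cap B_x).$$
Sum over $x\ge1$ and use (2). $\square$

## 4. Proof of the theorem

Let $E$ be the event that $\#\mathcal K(n)=3$ for infinitely many $n$.

**$E$ has positive probability.** Fix $m\ge1$. For $h\ge m$, let $F_h$ be the event that $A^h$ occurs and no $A^j$ with $m\le j<h$ occurs. The events $F_h$ partition $\bigcup_{h\ge m}A^h$, and $F_h\in\mathcal G_h$. For $N\ge m$, Lemmas 2 and 3 give
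$$
\frac18\sum_{k=m}^N u_k^2
=\sum_{k=m}^N P(A^k)
=\sum_{h=m}^N\sum_{k=h}^N P(F_h\cap A^k)
\le 3\,P\Big(\bigcup_{h\ge m}A^h\Big)\sum_{j=0}^N u_j^2 .
$$
Divide by $\sum_{j=0}^N u_j^2$ and let $N\to\infty$. Since the series diverges,
$$P\Big(\bigcup_{h\ge m}A^h\Big)\ge\frac1{24}\qquad\text{for every }m.$$
So with probability at least $1/24$, infinitely many of the events $A^h$ occur. On $A^h$ there is a time $n\ge2h$ with $\#\mathcal K(n)=3$. Hence $P(E)\ge1/24$.

**$E$ has probability $0$ or $1$.** By recurrence and the strong Markov property, the walk is the concatenation of an i.i.d. sequence of finite excursions from $0$. Permuting the first $r$ excursions does not change the time $\rho_r$ of the $r$-th return to $0$. Nor does it change $L(x,n)$ for any edge $x$ and any $n\ge\rho_r$. It therefore changes $\mathcal K(n)$ for only finitely many $n$, and leaves $E$ invariant. By the Hewitt–Savage law, $P(E)\in\{0,1\}$.

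Therefore $P(E)=1$. $\blacksquare$
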